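\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\kk}{\Bbbk}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\title{\normalsize\textbf{Resolutions of toric substacks from slices of the dual cone}}
\author{Claude}
\date{Autonomous unpublished manuscript}

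\begin{document}
\maketitle

\begin{abstract}
Hanlon, Hicks, and Lazarev resolved the structure sheaf of a toric substack of codimension $c$ by an explicit length $c$ complex of line bundles from the Thomsen collection. We reprove their theorem by constructing the resolution, on each affine chart, as the cellular chain complex of one space on which the monomials act by translation. For varieties, this space is a union of parallel slices of the dual cone. Its orbits of cells give the line bundles, and its components are convex and indexed by the monomials on the subvariety.

The proof works over any field and applies to every toric morphism under which the structure sheaf has coherent pushforward.
\end{abstract}

\section{Introduction}

One of the oldest ways to produce a free resolution is to let a group act freely on a contractible cell complex and take cellular chains \cite[Section I.4]{Bro}. Such a resolution needs almost no verification. The differential is linear because the action is cellular, the terms are read off from the orbits of cells, and exactness is a statement about the shape of the space.

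This paper applies that recipe to toric varieties and stacks, with the group replaced by the monoid of monomials on an affine chart. Building on a stratification introduced by Bondal \cite{Bon}, Hanlon, Hicks, and Lazarev \cite{HHL} resolved the structure sheaf of a toric substack by line bundles drawn from a finite set $\Theta$, the Thomsen collection. From the case of the diagonal they deduced the existence of short virtual resolutions, Bondal's claim that $\Theta$ generates the derived category, and the toric case of Orlov's conjecture on Rouquier dimension. The last two results were obtained independently by Favero and Huang \cite{FH}. We give a proof of the resolution theorem which, for varieties, fits in Section~\ref{subsec:strategy}.

\subsection{Results}

We work over an arbitrary field $\kk$ with toric stacks in the sense of \cite{GS}. The notation is recalled in Section~\ref{sec:background}. In particular, $N$ is the cocharacter lattice of the torus of $\X$, and $\ul\phi$ is the map of cocharacter lattices underlying a toric morphism $\phi$.

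\begin{mainthm}[Restatement of Theorem~\ref{thm:resolution}]\label{mainthm}
Let $\X$ be a smooth toric stack whose rays span $N_\RR$, and let $\phi\colon\Y\to\X$ be a toric morphism such that $\phi_*\OO_\Y$ is coherent. Then $\phi_*\OO_\Y$ has an explicit resolution of length $\dim\X-\rank\ul\phi$ by finite direct sums of line bundles in $\Theta$.
\end{mainthm}

For a closed substack, this resolution is the complex $C_\bullet(S^\phi,\OO^\phi)$ of \cite{HHL}. We therefore recover their main theorem in its precise form.

\begin{maincor}[{\cite[Theorems A and 3.5]{HHL}}]\label{maincor}
Suppose that $\X$ is covered by smooth stacky charts and that $\phi\colon\Y\to\X$ is a closed toric substack. Then $C_\bullet(S^\phi,\OO^\phi)$ resolves $\phi_*\OO_\Y$ by direct sums of line bundles in $\Theta$ and has length $\dim\X-\dim\Y$. The summand $\OO_\X$ of $C_0(S^\phi,\OO^\phi)$ given by the identity stratum surjects onto $H_0$.
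\end{maincor}

\begin{rem}
Coherence of $\phi_*\OO_\Y$ is necessary for such a resolution to exist. It holds for every finite morphism. This includes the diagonal of a separated toric stack, which is not a closed immersion when there are nontrivial stabilizers. The admissibility condition imposed in \cite{HHL} in positive characteristic is not needed.
\end{rem}

\subsection{Earlier proofs}

The proof in \cite{HHL} reduces to a Koszul complex through five functoriality lemmas, one of which rests on discrete Morse theory. Brown and Erman \cite{BE} obtain a resolution of the right length on a simplicial projective toric variety from Hochster's theorem and the Auslander--Buchsbaum formula, but their argument does not identify its terms. Favero and Sapronov \cite{FS} recover the complex from the coherent-constructible correspondence.

The simplest earlier proofs known to us are due to Borisov and Han \cite{BH} and to Berkesch, Cranton Heller, Smith, and Yang \cite{BCSY}. Both extend the cellular resolutions of \cite{BS,BPS}. In \cite{BH}, one writes down a complex of free modules over the Cox ring, with a differential weighted by monomials, and then
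\begin{enumerate}
\item introduces a fine grading and checks that the differential preserves it (Lemma 2.5);
\item constructs an isomorphism from each graded piece to the chain complex of a polyhedron (Proposition 2.6);
\item decides with Farkas' lemma which polyhedra are nonempty (Lemmas 2.7 and 2.8);
\item reassembles the graded pieces of $H_0$ into a module (Theorem 2.9);
\item localizes, descends, and returns to the given stacky fan by the Cox construction (Section 3).
\end{enumerate}
They also observe that the first four steps work over $\ZZ$.

Our proof shares its geometric input with \cite{BH,BCSY}: exactness comes from the convexity of these polyhedra, and that idea is theirs. The simplification is to begin with the disjoint union of the polyhedra and let the monomials act on it. The complex is then defined as the chain complex of a space and never has to be taken apart. Steps 1, 4, and 5 do not arise. Step 2 shrinks to the observation that two sets of inequalities coincide, and for a closed immersion step 3 is the surjectivity of $\OO_\X\to\phi_*\OO_\Y$.

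Two further ingredients are old. The description of the sheaves in $\Theta$ by translates of the dual cone is that of conic modules \cite{BG,FMS}. Sorting the points of that cone into lattice orbits is the usual proof of Thomsen's splitting of the Frobenius pushforward \cite{Tho,Bru}, which reappears in Example~\ref{ex:frobenius} as a resolution of length zero.

\subsection{Strategy of Proof}\label{subsec:strategy}

Here is the whole argument for a closed toric subvariety $\phi\colon Y\to X$, where $X$ is smooth and its primitive ray generators $u_\rho$ span $N_\RR$. Let $\ul\phi^*\colon M\to M_Y$ be the restriction of characters, and set
\[
W=\{w\in M_\RR \mid \ul\phi^*w\in M_Y\}.
\]
This is a disjoint union of parallel affine spaces of dimension $\dim X-\dim Y$. The hyperplanes $w(u_\rho)\in\ZZ$ cut it into bounded cells, which $M$ permutes freely with finitely many orbits. For each cone $\sigma$, the set $W\cap\sigma^\vee$ is a subcomplex preserved by translation by $\sigma^\vee\cap M$. Its cellular chains therefore form a complex of modules over $\kk[\sigma^\vee\cap M]=\OO_X(U_\sigma)$. See Figure~\ref{fig:parabola}.

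\begin{description}
\item[Terms.] A translate $s+m$ of an open cell $s$ lies in $\sigma^\vee$ exactly when $m(u_\rho)+\lfloor s(u_\rho)\rfloor\ge0$ for every ray $\rho$ of $\sigma$. This says that $\chi^m$ is a section over $U_\sigma$ of $\OO_X\bigl(\sum_\rho\lfloor s(u_\rho)\rfloor D_\rho\bigr)$. So each orbit of cells contributes one line bundle, which is independent of $\sigma$ and belongs to $\Theta$ by definition.
\item[Homology.] The map $\ul\phi^*$ sends $W\cap\sigma^\vee$ to the set of exponents of monomials regular on $Y\cap U_\sigma$. Its fibers are convex. They are nonempty because each such monomial is the restriction of a monomial on $U_\sigma$. So the homology is $\OO_Y(Y\cap U_\sigma)$, in degree zero.
\end{description}
All of these complexes sit inside the chain complex of $W$, so they glue to the desired resolution. For stacks, the only change is that the space must also record a character of the group by which one divides.

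\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[gray!20] (0,0) rectangle (1,1);
\draw[help lines] (0,0) grid (4.3,2.3);
\foreach \n in {0,...,4}{
  \draw[thick] (\n,0)--(0,{\n/2});
  \node[below] at (\n,0) {$z^{\n}$};
  \foreach \x in {0,...,\n}{\fill (\x,{(\n-\x)/2}) circle (1.5pt);}
}
\end{tikzpicture}
\caption{The first five components of $W\cap\sigma^\vee$ for the parabola $z\mapsto(z,z^2)$ in $\AA^2$. There is one component for each power of $z$. The open cells in $[0,1)^2$ are a basis of the chains over $\kk[x,y]$.}
\label{fig:parabola}
\end{figure}

\subsection{Outline}

Section~\ref{sec:background} gives monomial bases for the sheaves in $\Theta$ and for $\phi_*\OO_\Y$. Section~\ref{sec:resolution} defines the space, deduces the results above from two lemmas, and gives examples. The lemmas are proved in Section~\ref{sec:proofs}. Beyond the basic dictionary of toric geometry \cite{CLS}, we use only that cellular and singular homology agree \cite[Section 2.2]{Hat}.

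\section{Sheaves on toric stacks}\label{sec:background}

\subsection{Toric stacks}

A stacky fan consists of a fan $\Sigma$ on a lattice $L$ and a map of lattices $\ul\beta\colon L\to N$ with finite cokernel. We use $\ul\beta^*$ to regard $M=N^*$ as a sublattice of $K=L^*$, and write $\bar k$ for the class of $k\in K$ in $K/M$. The diagonalizable group scheme $G$ with character group $K/M$ acts on the toric variety $X_\Sigma$. The toric stack is $\X=[X_\Sigma/G]$, and its dimension is $\rank N$.

A quasi-coherent sheaf $\mathcal F$ on $\X$ is a $G$-equivariant quasi-coherent sheaf on $X_\Sigma$. For $\sigma\in\Sigma$, its sections $\mathcal F(U_\sigma)$ over the affine chart $U_\sigma\subset X_\Sigma$ form a $K/M$-graded module over $A_\sigma=\kk[\sigma^\vee\cap K]$. A morphism of sheaves is a family of graded module maps that commute with restriction to faces, and exactness can be checked on these modules.

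We assume throughout that $\Sigma$ is smooth and that the vectors $\ul\beta(u_\rho)$ span $N_\RR$, where $u_\rho\in L$ is the primitive generator of $\rho\in\Sigma(1)$. A smooth stacky chart in the sense of \cite[Section 2.5]{HHL} comes from a smooth cone whose ray generators map to a basis of $N_\RR$. Hence both assumptions hold when $\X$ is covered by such charts.

\subsection{Thomsen collection}

For $w\in M_\RR$, let
\[
\LL_w=\OO_\X\Bigl(-\sum_{\rho\in\Sigma(1)}\lceil w(u_\rho)\rceil D_\rho\Bigr).
\]
We view it as a sheaf of rational functions on $X_\Sigma$, with $\chi^k$ in degree $\bar k$. The \emph{Thomsen collection} $\Theta$ is the set of isomorphism classes of these line bundles. The sections of $\LL_w$ over $U_\sigma$ are spanned by the $\chi^k$ with $k(u_\rho)\ge\lceil w(u_\rho)\rceil$ for all rays $\rho$ of $\sigma$ \cite[Proposition 4.3.3]{CLS}. Since $k(u_\rho)$ is an integer, the ceiling can be dropped:
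\begin{equation}\label{eq:sections}
\LL_w(U_\sigma)=\bigoplus_{k\in K,\ k-w\in\sigma^\vee}\kk\,\chi^k.
\end{equation}

\subsection{Pushforward of the structure sheaf}

Let $\Y=[X_{\Sigma_Y}/G_Y]$ be any toric stack, with its data marked by a subscript $Y$. A toric morphism $\phi\colon\Y\to\X$ is given by a map of fans $\ul\Phi\colon L_Y\to L$ and a map $\ul\phi\colon N_Y\to N$ with $\ul\beta\,\ul\Phi=\ul\phi\,\ul\beta_Y$. Thus $\ul\Phi^*\colon K\to K_Y$ restricts to $\ul\phi^*\colon M\to M_Y$. We use the same symbols for the real extensions of these maps.

Let $Y_\sigma$ be the preimage of $U_\sigma$ under $\Phi\colon X_{\Sigma_Y}\to X_\Sigma$. It is the toric variety of the cones that $\ul\Phi$ maps into $\sigma$. Its regular functions are therefore spanned by the $\chi^y$ for which $y\in K_Y$ is nonnegative on those cones. Define a monoid
\[
Q_\sigma=\{(\bar k,y)\in K/M\times K_Y \mid \ul\Phi^*k-y\in M_Y\text{ and }\chi^y\text{ is regular on }Y_\sigma\},
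\]
and write $\iota(k)=(\bar k,\ul\Phi^*k)$ for $k\in K$.

\begin{prop}\label{prop:pushforward}
We have $(\phi_*\OO_\Y)(U_\sigma)=\kk[Q_\sigma]$, graded by the first coordinate. Restrictions to faces are the inclusions, and the natural map from $A_\sigma$ is $\chi^k\mapsto\chi^{\iota(k)}$. If $\phi_*\OO_\Y$ is coherent, then every $q\in Q_\sigma$ has a positive multiple in $\iota(\sigma^\vee\cap K)$.
\end{prop}

\begin{proof}
The sections in question are the functions on $\Y\times_\X U_\sigma=[(G\times Y_\sigma)/G_Y]$. Here $G_Y$ acts by $h\cdot(g,z)=(g\Phi(h)^{-1},hz)$, and the map to $U_\sigma$ is $(g,z)\mapsto g\Phi(z)$. The functions on $G\times Y_\sigma$ have a basis of eigenvectors $\chi^{\bar k}\otimes\chi^y$, and the invariant ones are those with $\ul\Phi^*k-y\in M_Y$. This proves the first two assertions.

If $\kk[Q_\sigma]$ is a finite $A_\sigma$-module, then $\chi^q$ satisfies an equation $\chi^{nq}=\sum_{r=1}^n a_r\chi^{(n-r)q}$ with $a_r\in A_\sigma$. The monomial $\chi^{nq}$ must occur on the right, so $rq\in\iota(\sigma^\vee\cap K)$ for some $r\ge1$.
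\end{proof}

\section{Resolution of toric substacks}\label{sec:resolution}

\subsection{The cell complex}

As in the introduction, let $W=\{w\in M_\RR\mid\ul\phi^*w\in M_Y\}$. It is a closed subgroup containing $M$, and its components form a locally finite family of affine spaces of dimension
\[
c=\dim\X-\rank\ul\phi.
\]
Say that two points of $W$ lie in the same \emph{cell} if they lie in the same component and give the same values of $\lfloor w(u_\rho)\rfloor$ and $\lceil w(u_\rho)\rceil$ for every $\rho\in\Sigma(1)$. On each component, the cells are the open faces of a locally finite hyperplane arrangement. Since the $\ul\beta(u_\rho)$ span $N_\RR$, the cells are bounded and $0$ is a vertex. Thus $W$ is a cell complex of dimension $c$ whose closed cells are polytopes. The sheaf $\LL_w$ depends only on the cell $s$ containing $w$, and we also denote it by $\LL_s$.

The group $M$ permutes the cells. It does so freely because they are bounded, and with finitely many orbits because $W/M$ is compact. Fix a set $S$ of orbit representatives containing $0$. Orient the cells $M$-invariantly, with vertices positive, and let $\sgn(s,t)=\pm1$ be the incidence number of a facet $t$ of $s$.

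Now let $M$ act diagonally by translation on $K\times W$, where $K$ is discrete, and define
\[
E=(K\times W)/M,\qquad E_\sigma=\{[k,w]\in E\mid k-w\in\sigma^\vee\}.
\]
The space $E$ is a disjoint union of copies of $W$ indexed by $K/M$. Its cells are the sets $[k,s]$, and $K$ acts on it cellularly by translating the first coordinate. When $\X$ is a variety presented with $K=M$, the map $[k,w]\mapsto k-w$ identifies $E_\sigma$ with $W\cap\sigma^\vee$.

The subset $E_\sigma$ is closed, is a union of cells, and is preserved by $\sigma^\vee\cap K$. Hence its cellular chain complex $C_\bullet(E_\sigma)$ with coefficients in $\kk$ is a complex of graded $A_\sigma$-modules, with $[k,s]$ in degree $\bar k$.

\subsection{The resolution}

\begin{thm}\label{thm:resolution}
Suppose that $\phi_*\OO_\Y$ is coherent, and let $C_i=\bigoplus_{s\in S,\,\dim s=i}\LL_s$. There is an exact sequence
\[
0\to C_c\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }C_0\xrightarrow{\ \epsilon\ }\phi_*\OO_\Y\to0.
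\]
The component $\LL_s\to\LL_t$ of $\partial$ is multiplication by $\sum_m\sgn(s,t+m)\chi^{-m}$, where $m$ runs over the elements of $M$ for which $t+m$ is a facet of $s$. On $\LL_0=\OO_\X$, the map $\epsilon$ is the natural map $\OO_\X\to\phi_*\OO_\Y$.
\end{thm}

The following two lemmas are the two observations of Section~\ref{subsec:strategy}. They are proved in Section~\ref{sec:proofs}.

\begin{lem}[Terms]\label{lem:terms}
Sending $\chi^k\in\LL_s(U_\sigma)$ to $[k,s]$ defines an isomorphism of graded $A_\sigma$-modules $C_i(U_\sigma)\cong C_i(E_\sigma)$.
\end{lem}

\begin{lem}[Components]\label{lem:components}
If $\phi_*\OO_\Y$ is coherent, then $p[k,w]=(\bar k,\ul\Phi^*(k-w))$ defines a locally constant map $p\colon E_\sigma\to Q_\sigma$ whose fibers are nonempty convex polyhedra.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
By Lemma~\ref{lem:components}, the components of $E_\sigma$ are contractible and indexed by $Q_\sigma$. Sending a vertex $v$ to $\chi^{p(v)}$ therefore gives an exact sequence
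\[
0\to C_c(E_\sigma)\to\cdots\to C_0(E_\sigma)\xrightarrow{\ \epsilon\ }\kk[Q_\sigma]\to0.
\]
The map $\epsilon$ is graded, and it is $A_\sigma$-linear because $p[k'+k,w]=\iota(k')+p[k,w]$. By Lemma~\ref{lem:terms} and Proposition~\ref{prop:pushforward}, the terms are the sections over $U_\sigma$ of the sheaves in the statement. All restriction maps are inclusions and none of the formulas involves $\sigma$, so these sequences glue to an exact sequence on $\X$. Finally, a facet $[k,t+m]$ of $[k,s]$ equals $[k-m,t]$, and $p[k,0]=\iota(k)$. This gives the descriptions of $\partial$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
For a closed toric substack, $\ul\phi$ is injective and $\OO_\X\to\phi_*\OO_\Y$ is surjective. So Theorem~\ref{thm:resolution} applies with $c=\dim\X-\dim\Y$, and $\LL_0$ surjects onto $H_0$.

It remains to recall the definition of $C_\bullet(S^\phi,\OO^\phi)$ from \cite[Sections 3.4 and 3.5]{HHL}. The real torus there is $W/M$, its strata are the images of the cells $s\in S$, and the stratum of $s$ carries $\LL_s$. The differential is a sum over exit paths that drop dimension by one, and these correspond to the facets $t+m$ of the lift $s$. Each contributes $\sgn(s,t+m)$ times the inclusion $\LL_s\subset\LL_{t+m}$, followed by the identification $\chi^{-m}\colon\LL_{t+m}\cong\LL_t$. This is $(C_\bullet,\partial)$.
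\end{proof}

\begin{rem}
Smoothness of $\Sigma$ was used only to know that the $\LL_w$ are invertible. For an arbitrary fan, \eqref{eq:sections} still holds, and the same proof gives a resolution by direct sums of rank one reflexive sheaves. Extensions to singular fans are anticipated in \cite[Remark 1.1]{HHL} and \cite[Section 2]{BCSY}.
\end{rem}

\subsection{Examples of resolutions}

\begin{example}[The parabola]
For $z\mapsto(z,z^2)$, the space $E_\sigma$ is $\{(a,b)\in\RR_{\ge0}^2\mid a+2b\in\ZZ\}$, shown in Figure~\ref{fig:parabola}. Its chains are free over $\kk[x,y]$ on two vertices $v_0=(0,0)$ and $v_1=(0,\frac12)$ and two edges, whose boundaries are $xv_0-v_1$ and $xv_1-yv_0$. The cokernel is $\kk[x,y]/(x^2-y)$.
\end{example}

\begin{example}[A point on the orbifold line]
For the identity point of $[\AA^1/\mu_2]$, we have $K=\ZZ$, $M=2\ZZ$, and $W=\RR$, cut at the integers. The space $E_\sigma$ consists of two half-lines, and $x$ shifts each into the other. Its chains are free on the vertices $v_0=[0,0]$ and $v_1=[1,1]$ and two edges, whose boundaries are $v_1-xv_0$ and $v_0-xv_1$. The cokernel is $\kk[x]/(x^2-1)=\kk[K/M]$, also in characteristic two.
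\end{example}

\begin{example}[The diagonal in $\PP^1\times\PP^1$]
Here $W=\{(a,b)\mid a+b\in\ZZ\}$, and $S$ consists of the origin and the edge joining it to $(1,-1)$. The resolution is $\OO(-1,-1)\to\OO$, given by multiplication by the rational function $y/x-1$.
\end{example}

\begin{example}[Toric Frobenius]\label{ex:frobenius}
Let $\X=X$ be a variety, and let $F_\ell\colon X\to X$ be the finite morphism given by multiplication by $\ell\ge1$ on $N$. Then $W=\frac1\ell M$ is discrete, and Theorem~\ref{thm:resolution} reads
\[
(F_\ell)_*\OO_X\cong\bigoplus_{w\in\frac1\ell M/M}\LL_w .
\]
This is Thomsen's theorem \cite{Tho} for the structure sheaf.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Lemma~\ref{lem:terms}: Terms}

Since $M$ permutes the cells of $W$ freely, each cell of $E$ equals $[k,s]$ for a unique $k\in K$ and $s\in S$. It lies in $E_\sigma$ exactly when $k-s\subset\sigma^\vee$. By \eqref{eq:sections}, this is the condition that $\chi^k\in\LL_s(U_\sigma)$. So the map is a bijection of bases. On both sides the degree is $\bar k$, and $\chi^{k'}$ acts by adding $k'$ to $k$. \qed

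\subsection{Lemma~\ref{lem:components}: Components}

Let $[k,w]\in E_\sigma$ and $y=\ul\Phi^*(k-w)$. Neither $\bar k$ nor $y$ depends on the representative $(k,w)$. We have $\ul\Phi^*k-y=\ul\phi^*w\in M_Y$. Moreover, $y$ is nonnegative on every cone that maps into $\sigma$, because $k-w\in\sigma^\vee$. So $p$ takes values in the discrete set $Q_\sigma$, and being continuous, it is locally constant.

Now fix $q=(\bar k,y)\in Q_\sigma$ and a representative $k$ of $\bar k$. The map $w\mapsto[k,w]$ identifies the convex polyhedron
\[
P=\{w\in M_\RR\mid k-w\in\sigma^\vee,\ \ul\Phi^*(k-w)=y\}
\]
with $p^{-1}(q)$. Here the equation already forces $w\in W$, since $\ul\Phi^*k-y\in M_Y$. By Proposition~\ref{prop:pushforward}, $rq=\iota(k')$ for some $r\ge1$ and $k'\in\sigma^\vee\cap K$. That is, $rk-k'\in M$ and $\ul\Phi^*k'=ry$. Hence $k-k'/r$ is a point of $P$. \qed

\begin{thebibliography}{BCSY25}

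\bibitem[BCSY25]{BCSY} C.~Berkesch, L.~Cranton Heller, G.~G.~Smith, and J.~Yang, \emph{Cellular free resolutions for normalizations of toric ideals}, arXiv:2512.17871.

\bibitem[BE24]{BE} M.~K.~Brown and D.~Erman, \emph{A short proof of the Hanlon--Hicks--Lazarev Theorem}, Forum Math. Sigma \textbf{12} (2024); arXiv:2303.14319.

\bibitem[BG03]{BG} W.~Bruns and J.~Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003), 139--168.

\bibitem[BH25]{BH} L.~Borisov and Z.~Han, \emph{Hanlon--Hicks--Lazarev resolution revisited}, arXiv:2509.11077.

\bibitem[Bon06]{Bon} A.~Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. \textbf{3} (2006), 284--286.

\bibitem[BPS01]{BPS} D.~Bayer, S.~Popescu, and B.~Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. \textbf{534} (2001), 169--186.

\bibitem[Bro82]{Bro} K.~S.~Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

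\bibitem[Bru05]{Bru} W.~Bruns, \emph{Conic divisor classes over a normal monoid algebra}, Contemp. Math. \textbf{390} (2005), 63--71.

\bibitem[BS98]{BS} D.~Bayer and B.~Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem[CLS11]{CLS} D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[FH23]{FH} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, arXiv:2302.09158.

\bibitem[FMS19]{FMS} E.~Faber, G.~Muller, and K.~E.~Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. \textbf{351} (2019), 236--274.

\bibitem[FS24]{FS} D.~Favero and M.~Sapronov, \emph{Line bundle resolutions via the coherent-constructible correspondence}, arXiv:2411.17873.

\bibitem[GS15]{GS} A.~Geraschenko and M.~Satriano, \emph{Toric stacks I: The theory of stacky fans}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1033--1071.

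\bibitem[Hat02]{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[HHL24]{HHL} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi \textbf{12} (2024); arXiv:2303.03763.

\bibitem[Tho00]{Tho} J.~F.~Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra \textbf{226} (2000), 865--874.

\end{thebibliography}

\end{document}
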